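\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem~\ref{tClass}}
\newtheorem*{thmB}{Theorem~\ref{tSharp}}
\newtheorem*{thmC}{Theorem~\ref{tTotal}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\SE}{\mathrm{SE}_3}
\newcommand{\wed}{{\textstyle\bigwedge}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

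\begin{document}

\title{Hexapods with a linear span of codimension at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A configuration curve of a mobile hexapod lies in~$\PP^{16}$, and its span has codimension at least six unless a leg is redundant. Graf von Bothmer, Gallet and Schicho classified the rotational parts of the curves whose span misses the center of a certain projection. We remove this hypothesis. For each codimension we determine the largest degree of an irreducible configuration curve, and we attain it with a real hexapod. We also show that the bound~$28$ for the degree of the whole configuration scheme, known under several genericity assumptions, holds whenever this scheme is a curve and the six leg-equations are independent.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the curves along which a \emph{hexapod}, or \emph{Stewart-Gough platform}, can move. An $n$-pod consists of platform points $P_i\in\RR^3$, base points $Q_i\in\RR^3$ and squared leg lengths~$\lambda_i$. Its configurations are the direct isometries $\sigma\in\SE$ with
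\begin{equation}\label{eqSph}\tag{$\diamondsuit$}
 |\sigma(P_i)-Q_i|^2=\lambda_i \quad\text{for } i=1,\dots,n.
\end{equation}
The complexified group~$\SE$ has a compactification $X\subset\PP^{16}$, of dimension~$6$ and degree~$40$, on which these \emph{leg-equations} become linear \cite{GNS15,Mou96}. By a \emph{configuration curve} we mean the closure $D\subset X$ of a one-dimensional irreducible component of the complex solution set of~\eqref{eqSph}. Following~\cite{BGS20}, we consider its degree and the codimension
\[
 \gamma:=\codim\langle D\rangle
\]
of its span. If the leg-equations of a hexapod are linearly dependent, one leg can be removed without changing the configurations. For all other hexapods $\gamma\ge6$.

Taking the rotational part of an isometry gives a rational map $\pi\colon X\dashrightarrow\PP^3$. It is induced by a linear projection $\PP^{16}\dashrightarrow\PP^9$, whose center is a~$\PP^6$ that we simply call \emph{the center}. The closure~$C$ of~$\pi(D)$ is the \emph{Euler curve} of~$D$. The closest earlier results are the following.
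\begin{enumerate}[label=(L\arabic*)]
\item Graf von Bothmer, Gallet and Schicho \cite[Theorem~6.2]{BGS20} list the possible Euler curves when $\langle D\rangle$ is disjoint from the center. This hypothesis forces $\gamma\ge7$, and their list gives $\deg D\le16$.
\item Gallet, Nawratil and Schicho~\cite{GNS17} bound the degree by~$28$ for hexapods that are neither planar nor equiform and satisfy further non-degeneracy conditions. Their liaison hexapods have $(\deg D,\gamma)=(28,6)$.
\item Other known families are collected in \cite[Section~1]{BGS20}. They give, among others, the pairs $(2,14)$, $(4,13)$, $(12,10)$, $(18,8)$ and $(24,6)$. Many of them violate the hypothesis in~(L1), as do the liaison hexapods.
\end{enumerate}

Our first result is a classification with no hypothesis on the position of the span.

\begin{thmA}
Let $D$ be a configuration curve with $\gamma\ge6$. Then its Euler curve is
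\begin{itemize}
\item a point, or a plane curve of degree at most~$8$; or
\item a curve of degree at most~$12$ on a quadric, of bidegree at most $(4,8)$ or $(6,6)$ if the quadric is smooth; or
\item a curve of degree at most~$14$ on a cubic surface; or
\item a component of a curve of degree~$10$ and arithmetic genus~$11$ which is the zero scheme of a section of a twisted null correlation bundle.
\end{itemize}
The possibilities for each~$\gamma$, and bounds for~$\deg D$, are given in Table~\ref{tMain}.
\end{thmA}

\begin{table}[ht]
\caption{Upper bounds for $\deg D$. Here $c$ is the number of independent quadrics containing the Euler curve~$C$. Empty cells do not occur. The cells marked~$\dagger$ are those covered by~\cite{BGS20}.}
\label{tMain}
\small
\begin{tabular}{lc|cccccccccc}
\toprule
 & & \multicolumn{10}{c}{$\gamma$}\\
$C$ & $c$ & 15&14&13&12&11&10&9&8&7&6\\
\midrule
point & 9 & 1&2&&&&&&&&\\
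line & 7 & &$2^\dagger$&4&6&8&&&&&\\
conic & 5 & &&&$4^\dagger$&6&12&14&16&&\\
plane curve of degree $\ge3$ & 4 & &&&&$8^\dagger$&12&14&20&&\\
twisted cubic & 3 & &&&&&$6^\dagger$&8&10&20&24\\
intersection of two quadrics & 2 & &&&&&&$8^\dagger$&10&12&24\\
curve on exactly one quadric & 1 & &&&&&&&$16^\dagger$&20&28\\
curve on no quadric & 0 & &&&&&&&&$14^\dagger$&28\\
\bottomrule
\end{tabular}
\end{table}

The second result says that the resulting bound is optimal in every codimension from~$6$ to~$14$. The remaining case $\gamma=15$ consists of lines, which are not real.

\begin{thmB}
The largest degree of a configuration curve whose span has codimension~$\gamma$ is
\[
\begin{array}{c|ccccccccc}
\gamma&14&13&12&11&10&9&8&7&6\\ \hline
\max\deg D&2&4&6&8&12&14&20&20&28
\end{array}
\]
Each value is attained by a real hexapod with linearly independent leg-equations, on a curve with infinitely many real points.
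\end{thmB}

For irreducible curves this determines the upper edge of the diagram in \cite[Table~1]{BGS20}. We have not found the pairs $(14,9)$, $(20,8)$ and $(20,7)$ in the literature. The third result removes the non-degeneracy conditions from~(L2). It counts all components with their multiplicities, including those in $X\setminus\SE$.

\begin{thmC}
If a linear space of codimension at least~$6$ meets~$X$ in a scheme of dimension one, then this scheme has degree at most~$28$.
\end{thmC}

As in~\cite{BGS20}, we classify curves and not mechanisms. We do not claim that every cell of Table~\ref{tMain}, or every degree below the maximum, is realized by a hexapod.

We start from the Pfaffian equations of~\cite{BGS20}, which exhibit $X$ as a quadric section of a cone over a sixfold~$Y$ of degree~$20$. A configuration curve is either a component of a linear section of~$Y$, or it lies in a quadric section of a surface that is such a component. The new point is to measure these components by their intersection with the center. That intersection is governed by a linear section of the Grassmannian of lines in~$\PP^3$. Passing to~$Y$ amounts to subtracting leg-equations from each other, a standard step in computations \cite{Hus96,GS09}.

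Section~\ref{sComp} introduces~$Y$, and Section~\ref{sPfaff} studies its linear sections. Theorems~\ref{tClass}, \ref{tSharp} and~\ref{tTotal} are proved in Sections~\ref{sClass}, \ref{sConstr} and~\ref{sTotal}. The Appendix computes the syzygies needed for the last one.

\section{The compactification of \texorpdfstring{$\SE$}{SE3}}\label{sComp}

We work over~$\CC$. Let $V$ be the space of complex quaternions with its standard bilinear form, and write $|v|^2=\langle v,v\rangle$. Vectors in $3$-space are pure quaternions. Every element of~$\SE$ has the form
\[
 \sigma(P)=AP+y=(eP+f)e^{-1},\qquad h:=|e|^2\ne0,\quad \langle e,f\rangle=0,
\]
with $(e,f)\in V^2$ unique up to a common factor. The embedding of~\cite{GNS15} sends $\sigma$ to $(A:-A^ty:y:|y|^2:1)$. Multiply these coordinates by~$h$. The entries of~$hA$ together with~$h$ form a basis of the quadrics in~$e$. The entries of $-hA^ty=-\bar ef$ and $hy=f\bar e$ form a basis of the coordinates of $e\wedge f$. So, after a linear change of coordinates, the embedding is
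\[
 \sigma\longmapsto(e^2:z:r)=(e^2:e\wedge f:|f|^2)\in\PP(S^2V\oplus\wed^2V\oplus\CC),
\]
where $e^2$ denotes the symmetric square. The center is $\PP(\wed^2V\oplus\CC)$. We call $(0:0:1)$ the \emph{vertex}.

For a leg $(P,Q,\lambda)$ put $v=eP-Qe$. Then $h\,|\sigma(P)-Q|^2=|f+v|^2$, so the leg-equation is
\begin{equation}\label{eqLeg}
 l=r+2\langle f,v\rangle+|v|^2-\lambda h .
\end{equation}
Since $e\mapsto v$ is skew-symmetric, $\langle f,v\rangle$ is linear in~$z$. Note that $l$ does not vanish at the vertex.

\begin{definition}
Let $\widetilde Y\subset\PP^3\times\PP(S^2V\oplus\wed^2V)$ be the projective bundle over $\PP^3=\PP(V)$ with fibers $\PP(\CC e^2\oplus e\wedge V)$. We denote its projection to~$\PP^3$ by~$\pi$, and its image in~$\PP^{15}$ by~$Y$. Let $L$ and~$H$ be the pullbacks to~$\widetilde Y$ of the hyperplane classes of $\PP^3$ and~$\PP^{15}$.
\end{definition}

Thus $\widetilde Y$ is the bundle of lines in $\sO(-2)\oplus T(-2)$, where $T$ and~$\Omega$ denote the tangent and cotangent bundles of~$\PP^3$. The intersection $Y\cap\PP(\wed^2V)$ is the Grassmannian~$\GG$ of lines in~$\PP^3$. Its preimage $\Phi\subset\widetilde Y$ is the flag variety of points on lines, and $\Phi\sim H-2L$. The map $\widetilde Y\setminus\Phi\to Y\setminus\GG$ is an isomorphism.

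\begin{proposition}\label{pY}
The variety $Y$ has degree~$20$, and the fivefold in~$Y$ that lies over a plane of~$\PP^3$ has degree~$10$. As a set, $X$ is cut out on the cone over~$Y$ by the quadric
\[
 F:=|z|^2-rh .
\]
\end{proposition}

\begin{proof}
By the Euler sequence, $\sO(-2)\oplus T(-2)$ has Segre class $(1-L)^{-4}=1+4L+10L^2+20L^3$. This gives the degrees.

The last claim is a form of \cite[Proposition~2.8]{BGS20}. We have
\begin{equation}\label{eqLagrange}
 |e\wedge f|^2=h|f|^2-\langle e,f\rangle^2 .
\end{equation}
Where $h\ne0$, we can make $f$ orthogonal to~$e$ without changing~$z$. Hence $Y\cap\{h\ne0\}\cong\SE$, and $F=0$ determines the correct value of~$r$ there. The set $Y\cap\{h=0\}$ is irreducible and $|z|^2$ does not vanish on it. So $F=0$ has no component inside $h=0$.
\end{proof}

We will often use B\'ezout's theorem in the following form: an irreducible component of a linear section of a variety has degree at most the degree of that variety \cite[Example~12.3.1]{Ful98}.

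\section{Pfaffian equations on a linear space}\label{sPfaff}

Let $\Lambda\subset\PP^{15}$ be a linear space. Write $\Lambda\cap\PP(\wed^2V)=\PP(K)$ and $k=\dim K$. The equations of~$\Lambda$ that do not involve~$z$ form a space of quadrics in~$e$. Let $c$ be its dimension and $\Sigma\subset\PP^3$ its zero set. Then
\begin{equation}\label{eqDim}
 \dim\Lambda=9-c+k .
\end{equation}
There is a quadratic map $Z\colon V\to\wed^2V$ such that $(e^2:z)\in\Lambda$ if and only if $e\in\Sigma$ and $z=Z(e)+\omega$ with $\omega\in K$. For $e\ne0$ this point lies on~$Y$ if and only if $e\wedge z=0$. These are the four cubic Pfaffians of~\cite{BGS20}. We write them as the linear system
\begin{equation}\label{eqSystem}
 \mu_e(\omega)=-\theta(e),\qquad\text{where}\quad \mu_e(\omega):=e\wedge\omega,\quad\theta(e):=e\wedge Z(e).
\end{equation}
Under $\wed^3V\cong V^*$ both sides are linear forms vanishing at~$e$. So we have a map of bundles $\mu\colon K\otimes\sO\to\Omega(2)$ and a section $\theta\in H^0(\Omega(4))$. The points of $\PP(\ker\mu_e)$ are the lines through~$e$ that belong to $\PP(K)\cap\GG$.

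Throughout this section, $G\subset\Lambda\cap Y$ is an irreducible subvariety not contained in~$\GG$. We let $\widetilde G\subset\widetilde Y$ be its strict transform, $B=\pi(\widetilde G)$, and $\rho$ the rank of~$\mu$ at a general point of~$B$.

\begin{lemma}\label{lComponent}
Let $G$ be a component of $\Lambda\cap Y$. Then $\dim G=\dim B+k-\rho$.

If moreover $\Sigma$ is an irreducible surface and $B$ is a curve, then the augmented matrix $(\mu,\theta)$ has rank greater than~$\rho$ at a general point of~$\Sigma$. In this case $\rho\le2$, and $B$ lies on a surface of degree at most~$4$ that does not contain~$\Sigma$.
\end{lemma}

\begin{proof}
Over an open subset of~$B$, the solutions of~\eqref{eqSystem} form an affine bundle of rank $k-\rho$. Its closure is irreducible and contains~$G$, so it equals~$G$.

The matrix $(\mu,\theta)$ has rank~$\rho$ at a general point of~$B$. Suppose it had rank at most~$\rho$ on all of~$\Sigma$. Then both $\mu$ and $(\mu,\theta)$ would have rank~$\rho$ on a neighborhood of this point in~$\Sigma$. The affine bundle would extend over that neighborhood, and $G$ would not be a component.

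So $\wed^{\rho+1}(\mu,\theta)$ vanishes on~$B$ but not on~$\Sigma$. We have
\[
 \Omega(2)\subset\sO(1)^4,\qquad \wed^2(\Omega(2))\cong T\subset\sO(2)^6,\qquad \wed^3(\Omega(2))\cong\sO(2),
\]
and the column~$\theta$ raises degrees by~$2$. Hence the entries of $\wed^{\rho+1}(\mu,\theta)$ are forms of degree at most~$4$.
\end{proof}

We now consider the effective Cartier divisor $E:=\widetilde G\cap\Phi$ on~$\widetilde G$. It satisfies
\begin{equation}\label{eqE}
 H\sim2L+E\quad\text{on }\widetilde G,\qquad\qquad E\subset I_K\cap\pi^{-1}(B)\quad\text{as schemes},
\end{equation}
where $I_K=\{(e,\omega)\in\PP^3\times\PP(K): e\wedge\omega=0\}$ is the tautological $\PP^1$-bundle over the scheme $\PP(K)\cap\GG$. In particular $\wed^k\mu$ vanishes on the scheme~$E$. For $k=0$ the divisor~$E$ is empty. For $k=1,2$ there are three possibilities.
\begin{enumerate}[label=(\Roman*)]
\item $k=1$. Then $I_K$ is empty or a line, and $H$ is trivial on it.
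\item $k=2$ and $\PP(K)\not\subset\GG$. Then $\PP(K)\cap\GG$ has length~$2$, and $H$ is trivial on~$I_K$. The nonempty fibers $\PP(\ker\mu_e)$ of $I_K\to\PP^3$ are reduced points. So $\pi$ embeds $I_K$ as a Cohen-Macaulay curve of degree~$2$, supported on one line or on two skew lines.
\item $k=2$ and $\PP(K)\subset\GG$. Then $\PP(K)$ is a pencil of lines in a plane~$\Pi$, and $I_K$ is the blow-up of~$\Pi$ in a point. On $I_K$ we have $L^2=L\cdot H=1$.
\end{enumerate}

\begin{proposition}\label{pCurves}
Let $B$ be a line, a conic, a twisted cubic or a complete intersection of two quadrics, of degree $d\le4$. Define $\varepsilon(d,k)$ by
\[
\begin{array}{c|cccc}
 &k=0&k=1&k=2&k=3\\ \hline
 d=1&0&1&2&2\\
 d=2&0&2&3&4\\
 d=3&0&2&4&6\\
 d=4&0&2&4&8
\end{array}
\]
\begin{enumerate}
\item If $G$ is a curve and $\rho=k$, then $\deg G\le2d+\varepsilon(d,k)$.
\item If $G$ is a surface and $\rho=k-1$, then $\deg G\le2d+\varepsilon(d,k-1)$.
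\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $\widetilde G\to B$ is birational, so $\deg G=2d+\deg E$. If $d\le3$, then $\widetilde G\cong B\cong\PP^1$, and the Euler sequence gives
\[
 \Omega(2)|_B\cong\sO_{\PP^1}(d)^{3-d}\oplus\sO_{\PP^1}(d-1)^{d}.
\]
Now $\wed^k\mu$ is a nonzero section of the $k$-th exterior power of this bundle, and it vanishes on~$E$. The largest summand of that power has degree $\varepsilon(d,k)$.

Let $d=4$. In cases (I) and~(II) choose a quadric that contains~$B$ and no line of~$I_K$. By~\eqref{eqE} we get $\deg E\le2\deg I_K\le2k$. In case~(III) the divisor $E$ lies in the pullback of~$\Pi$, so $\deg E\le4$. For $k=3$ it lies in the pullback of the quadric $\wed^3\mu=0$, so $\deg E\le8$.

(2) A general hyperplane cuts $G$ in an irreducible curve of the same degree, which dominates~$B$. It cuts $K$ in a subspace of dimension $k-1$, on which $\mu_e$ is injective for general $e\in B$. Apply~(1) to this section.
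\end{proof}

\begin{proposition}\label{pSurfaces}
Let $B$ be a surface of degree~$s$, and suppose $\rho=k$. Put $p=L\cdot E$, the degree of the cycle~$\pi_*E$.
\begin{enumerate}
\item If $k=0$, then $p=0$ and $\deg G=4s$.
\item In case \textup{(I)}, $p\le1$ and $\deg G=4s+2p$.
\item In case \textup{(II)}, $\pi_*E$ is a sum of $p\le\min(s,2)$ lines, which are equal or skew, and $\deg G=4s+2p$.
\item In case \textup{(III)}, $\pi_*E$ is bounded by a plane section of~$B$, and $\deg G\le7s$.
\item If $k=3$, then $p\le2s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\widetilde G\to B$ is birational, so~\eqref{eqE} gives
\[
 \deg G=H^2=2L\cdot H+E\cdot H=4s+2p+H\cdot E .
\]
In cases (I) and~(II) the cycle of~$E$ is bounded by the cycle of~$I_K$, and $H\cdot E=0$. This proves (1)--(3), once we exclude $p=2$ for $s=1$. In that case the nonzero section $\wed^2\mu$ of~$T|_B$ would vanish on a conic in the plane~$B$. This is impossible, since $H^0(T(-2)|_B)=0$.

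In case~(III) we have $B\ne\Pi$, because $\mu$ is not injective on~$\Pi$. So $E$ is bounded by the divisor $I_K\cap\pi^{-1}(B)$, which has class~$sL$ on~$I_K$. Since $L$ and~$H$ are nef, $p\le s$ and $H\cdot E\le s$.

For $k=3$, the divisor $E$ lies in the pullback of the quadric $\wed^3\mu=0$.
\end{proof}

\section{The Classification Theorem}\label{sClass}

\begin{definition}
An irreducible curve $D\subset X$ is \emph{admissible} if it is a component of $\langle D\rangle\cap X$, it is not contained in the center, and its span does not contain the vertex.
\end{definition}

\begin{remark}
Every configuration curve of a pod is admissible, by~\eqref{eqLeg}. So are the curves of \cite[Theorem~6.2]{BGS20}. There the condition of being a component enters through \cite[Proposition~5.6]{BGS20}. It cannot be dropped, since every space curve is the Euler curve of a curve of pure rotations.
\end{remark}

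\begin{theorem}\label{tClass}
Let $D$ be an admissible curve with $\gamma=\codim\langle D\rangle\ge6$. Let $C$ be its Euler curve, of degree~$d$ and arithmetic genus~$g$, and let $c=h^0(I_C(2))$. Then $(c,\gamma)$ is a nonempty cell of Table~\ref{tMain}, and $\deg D$ is at most the entry of this cell. Moreover:
\begin{enumerate}
\item If $c=4$, then $d\le4,6,6,8$ for $\gamma=11,10,9,8$, respectively.
\item If $c=1$, then $d\le8,10,12$ for $\gamma=8,7,6$, respectively. If the quadric is smooth then, up to order, the bidegree of~$C$ is at most $(4,4)$ for $\gamma=8$, at most $(4,6)$ for $\gamma=7$, and at most $(4,8)$ or $(6,6)$ for $\gamma=6$.
\item If $c=0$ and $\gamma=7$, then $(d,g)$ is $(5,0)$, $(5,1)$, $(6,2)$, $(6,3)$ or $(7,5)$.
\item If $c=0$ and $\gamma=6$, then one of the following holds.
\begin{enumerate}
\item $D\cong C$, and $C$ is a component of the zero scheme of a section of~$N(3)$, where $N$ is a null correlation bundle. This scheme is a curve of degree~$10$ and arithmetic genus~$11$. Either $(d,g)$ is $(10,11)$ or $(9,8)$, or else $5\le d\le8$ and $g\le2d-10$.
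\item $C$ is a component of a complete intersection of two cubics, and $\deg D\le20$.
\item $C$ lies on a cubic surface, and $d\le14$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Projection from the vertex identifies $\langle D\rangle$ with a linear space $\Lambda\subset\PP^{15}$, and $F$ with a quadric on~$\Lambda$. The number~$c$ is the same as in Section~\ref{sPfaff}, and~\eqref{eqDim} reads
\[
 \gamma=7+c-k .
\]
So our hypothesis is $k\le c+1$, whereas the hypothesis of~\cite{BGS20} is $k=0$.

Let $G$ be a component of $\Lambda\cap Y$ containing~$D$. By Proposition~\ref{pY}, the curve $D$ is a component of $G\cap\{F=0\}$. Hence either $G=D$, or $G$ is a surface and $\deg D\le2\deg G$. Since $\langle G\rangle=\Lambda$, the varieties $B$ and~$C$ lie on the same quadrics.

If $B$ is a point, then $G=\Lambda$ is a line or a plane, and we get the first row of the table. Otherwise, by Lemma~\ref{lComponent}, we are in one of three situations.
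\begin{itemize}
\item \emph{Isolated:} $G=D$, $B=C$ and $k=\rho\le3$.
\item \emph{Ruled:} $G$ is a surface, $B=C$ and $k=\rho+1\le4$. Here $C\subset\pi(I_K)$. So $C$ is a line if $k=1$, and $C$ is planar if $k=2$.
\item \emph{Birational:} $G$ and $B$ are surfaces and $k=\rho\le3$. Here $c=4,1,0$ according as $s=1$, $s=2$, $s\ge3$. The divisor of~$F$ on~$\widetilde G$ has class $4L+2E$. Hence, for every nef divisor~$A$ on~$B$,
\begin{equation}\label{eqEuler}
 A\cdot C\le A\cdot(4L+2\pi_*E),\qquad\text{and in particular}\quad d\le4s+2p .
\end{equation}
\end{itemize}
An irreducible curve on two independent quadrics is planar, a twisted cubic, or their complete intersection. So the rows of the table exhaust all possibilities, and we treat them in turn.

\smallskip
\emph{The cases $c=7,5,3,2$.} By Proposition~\ref{pCurves}, $\deg D\le2d+\varepsilon(d,k)$ in the isolated situation, and $\deg D\le4d+2\varepsilon(d,k-1)$ in the ruled one. The latter requires $k\ge2$ for a conic, and $k\ge3$ for $d=3,4$. For a line, $k=4$ does not occur, because $G$ would be a surface of degree at most~$4$ spanning a~$\PP^6$. This gives the four rows.

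\smallskip
\emph{The case $c=4$.} Here $\Sigma$ is a plane, so $\deg G\le10$ by Proposition~\ref{pY}. If $B=C$, then $d\le4$ and $\rho\le2$ by Lemma~\ref{lComponent}. In the isolated situation we get $\deg D=2d\le8$ for $k=0$, and $\deg D\le10$ otherwise.

In the ruled situation we claim that $k=3$, so that the bound $\deg D\le20$ suffices. Otherwise we are in case~(III) with $\Pi=\Sigma$. On~$\Pi$ the map~$\mu$ takes values in the kernel of $\Omega(2)|_\Pi\to\Omega_\Pi(2)$, which has rank one. So the image of~$\theta$ in $\Omega_\Pi(4)$ vanishes on~$C$. As $d\ge3$ and $H^0(\Omega_\Pi(1))=0$, this image is zero. Then $(\mu,\theta)$ has rank at most $1=\rho$ on~$\Sigma$, contradicting Lemma~\ref{lComponent}.

In the birational situation, Proposition~\ref{pSurfaces} and the bound $\deg G\le10$ give $\deg G\le4,6,7,10$ and $p\le0,1,1,2$ for $k=0,1,2,3$. Together with~\eqref{eqEuler}, this proves the row and~(1).

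\smallskip
\emph{The case $c=1$.} Now $k\le2$ and $C$ is not planar, so $G$ is not ruled. In the isolated situation, Lemma~\ref{lComponent} puts $C$ in the intersection of the quadric~$\Sigma$ with a quartic. Then $\deg D=2d\le16$ for $k=0$, and $\deg D\le\deg Y=20$ otherwise.

In the birational situation, Proposition~\ref{pSurfaces} gives $\deg G\le8,10,14$ and $p\le0,1,2$ for $k=0,1,2$. On a smooth quadric, $\pi_*E$ has bidegree at most $(0,1)$, $(0,2)$, $(1,1)$ in cases (I), (II), (III), up to order. Now~(2) follows from~\eqref{eqEuler}.

\smallskip
\emph{The case $c=0$.} If $k=0$, then $\langle D\rangle$ misses the center. In this case~(3) is \cite[Theorem~6.2 and Table~3]{BGS20}, and $\deg D=2d\le14$. So let $K=\CC\omega$.

Suppose first that $\omega$ represents a line~$\ell$. For $e\notin\ell$, the form $\mu_e(\omega)$ defines the plane spanned by $e$ and~$\ell$. So~\eqref{eqSystem} has a solution, which is then unique, if and only if the linear form~$\theta(e)$ vanishes on~$\ell$. This amounts to two cubic equations in~$e$. They are not both zero, since $\dim G\le2$. Every cubic containing~$C$ is irreducible, since $c=0$. If the two cubics are independent, then $G=D$ and we obtain~(b). Otherwise $B$ is a cubic surface. Proposition~\ref{pSurfaces} then gives $\deg G\le14$ and $p\le1$, so $\deg D\le28$ and $d\le14$. This is~(c).

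Suppose now that $\omega\notin\GG$. Then $\mu$ is injective everywhere, and its cokernel is $N(1)$ for a null correlation bundle~$N$ \cite{OSS80}. The sequence $0\to\sO(-1)\to\Omega(1)\to N\to0$ gives
\[
 c_1(N)=0,\quad c_2(N)=1,\quad H^0(N)=0,\quad H^1(N(-3))=0 .
\]
Let $\bar\theta\in H^0(N(3))$ be the image of~$\theta$. The map~$\pi$ identifies $\Lambda\cap Y$ with the zero scheme~$\Gamma$ of~$\bar\theta$. In particular $\bar\theta\ne0$, $D\cong C$ and $\deg D=2d$. Since $D$ spans a~$\PP^{10}$,
\begin{equation}\label{eqEleven}
 h^0(\sO_C(2))\ge11 .
\end{equation}
Hence $d\ge5$, and $d=5$ forces $g=0$.

If the zero scheme of a section of~$N(j)$ is a curve, then it has degree $j^2+1$ and dualizing sheaf $\sO(2j-4)$. Suppose $\bar\theta$ vanished on a surface. This surface would have degree at most~$2$, so it would not contain~$C$. Dividing by its equation, we would find $C$ inside a curve of degree~$2$, or inside a Cohen-Macaulay curve of degree~$5$ and genus~$1$. Both are impossible. So $\Gamma$ is a curve of degree~$10$ with $\omega_\Gamma=\sO_\Gamma(2)$, and its genus is~$11$. The sequence $0\to\sO(-6)\to N(-3)\to I_\Gamma\to0$ shows that $H^0(\sO_\Gamma)=\CC$.

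If $C\ne\Gamma$, let $C'$ be the residual curve, of degree $10-d$. Liaison~\cite{PS74} gives an exact sequence
\[
 0\to\omega_C\to\sO_\Gamma(2)\to\sO_{C'}(2)\to0 .
\]
Thus $h^1(\sO_C(2))=h^0(\omega_C(-2))=0$, and~\eqref{eqEleven} becomes $2d+1-g\ge11$. If $d=9$, then $C'$ is a line and $g-1=\chi(\omega_C)=10-3$. This proves~(a).
\end{proof}

The proof shows that a curve of large degree is never isolated. This has a kinematic meaning.

\begin{corollary}
Suppose that a hexapod with independent leg-equations has a configuration curve of degree greater than~$20$. Then, for all but finitely many $\delta\in\CC$, the hexapod with the same anchor points and squared leg lengths $\lambda_i+\delta$ is mobile over~$\CC$.
\end{corollary}

\begin{proof}
Since $\deg Y=20$, the variety $G$ above is a surface. The differences of the leg-equations vanish on it. So the six functions $|\sigma(P_i)-Q_i|^2-\lambda_i$ all equal $F/h^2$ on~$G$. This function vanishes on~$D$ but not on~$G$, so it is not constant. Its level sets are the required curves.
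\end{proof}

\section{Construction}\label{sConstr}

In this section we construct real hexapods that attain the maxima of the columns of Table~\ref{tMain}. For the six largest degrees we first construct a surface in~$Y$ and then take level sets on it. We allow the $\lambda_i$ to be arbitrary real numbers at first.

\begin{lemma}\label{lLevel}
Let $l_1,\dots,l_6$ be real leg-equations. Let $S$ be a two-dimensional component of the section of~$Y$ by the forms $l_i-l_1$, and suppose that its real points are Zariski dense. Assume:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item the set $S\cap\{h=|z|^2=0\}$ is finite;
\item this set contains a point $(e^2:e\wedge f)$, with $e\ne0$, at which $S$ is smooth, $h|_S$ has nonzero differential, and $|f+eP_1-Q_1e|^2\ne0$.
\end{enumerate}
Then, for some $\delta\in\RR$, the numbers $\lambda_i+\delta$ are positive, and the hexapod with these squared leg lengths has a configuration curve~$D$ with infinitely many real points and
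\[
 \deg D=2\deg S,\qquad\gamma=16-\dim\langle S\rangle .
\]
\end{lemma}

\begin{proof}
Put $F_1=|z|^2+h\,(l_1-r)$. On $S\cap\{h\ne0\}$ the six functions $|\sigma(P_i)-Q_i|^2-\lambda_i$ equal $\varphi:=F_1/h^2$. By~(A), the pencil $F_1-\delta h^2$ has finitely many base points on~$S$. So its general member is a generically reduced curve of degree $2\deg S$. By~\eqref{eqLeg} and~\eqref{eqLagrange},
\[
 F_1=h\,|f+eP_1-Q_1e|^2-\lambda_1h^2-\langle e,f\rangle^2 .
\]
At the base point~$b$ given by~(B) we have $h=\langle e,f\rangle=0$. Hence every member of the pencil is smooth at~$b$.

Resolve the singularities of~$S$ and the indeterminacy of~$\varphi$, and let $\widehat S\to\Gamma\to\PP^1$ be the Stein factorization. Some curve over~$b$ dominates~$\PP^1$, and hence dominates~$\Gamma$. So every component of a general member passes through~$b$. By smoothness at~$b$, there is only one component. Its degree exceeds $\deg S$, so it spans~$\langle S\rangle$. It lies in no other component of the linear section, so its lift to the hyperplane $l_1=\delta h$ of~$\PP^{16}$ is a configuration curve.

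Finally, $\varphi$ is a submersion at some smooth real point of~$S$. So there is an interval of values~$\delta$ whose level sets contain real arcs. A general $\delta$ in this interval has all the required properties.
\end{proof}

We split $e=e_0+u$ and $f=f_0+w$ into scalar and vector parts. We use the coordinates $z'=e_0w-f_0u$ and $z''=w\times u$ for~$z$. Then $|z|^2=|z'|^2+|z''|^2$, the Grassmannian~$\GG$ is given by $z'\cdot z''=0$, and in~\eqref{eqLeg} we have
\begin{equation}\label{eqV}
\begin{aligned}
 v&=-u\cdot(P-Q)+e_0(P-Q)+u\times(P+Q),\\
 \langle f,v\rangle&=z'\cdot(P-Q)+z''\cdot(P+Q).
\end{aligned}
\end{equation}

Our first family has its anchor points on three concurrent lines. Hexapods of this shape appear among the liaison hexapods of~\cite{GNS17}, which have degree~$28$. We also use special members, for which a certain cubic splits. For other hexapods with invariants $(12,10)$, see \cite{Bor08,GS09,GNSS17}.

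\begin{proposition}\label{pLines}
Each of the pairs $(\deg D,\gamma)=(12,10)$, $(20,7)$, $(28,6)$ is attained by a real hexapod with independent leg-equations, on a curve with infinitely many real points.
\end{proposition}

\begin{proof}
Choose a basis $n_1,n_2,n_3$ of~$\RR^3$ and numbers $b_j>0$. Put $a_j=\sqrt{1+b_j}$, and take the legs
\[
 P_j^\pm=\tfrac12(1\pm a_j)n_j,\qquad Q_j^\pm=\tfrac12(-1\pm a_j)n_j,\qquad\lambda_j^\pm=|n_j|^2 .
\]
By~\eqref{eqV} their equations are
\[
 l_j^\pm=r+2n_j\cdot z'\pm2a_j\,n_j\cdot z''+g_j(u),\qquad g_j(u):=b_j|u\times n_j|^2 .
\]
These are independent, and their differences define a linear space with $k=1$.

For $u\ne0$, the differences vanish at a point of~$Y$ if and only if $z''=0$, $z'=tu$ for some~$t$, and $2t\,n_j\cdot u+g_j(u)$ does not depend on~$j$. Let $u^\circ\in\PP^2$ be the point where the three forms $n_j\cdot u$ agree, and let $\ell\subset\PP^3$ be the line $u\in\CC u^\circ$. Outside~$\ell$ there is a solution~$t$, which is then unique, exactly when
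\[
 \Delta(u):=\det\bigl(1,\ n_j\cdot u,\ g_j(u)\bigr)_{j=1,2,3}=0 .
\]
Suppose that the plane cubic $\Delta=0$ has a real irreducible component~$\Gamma$ of degree~$s$ such that
\begin{enumerate}[label=(\roman*)]
\item $u^\circ\in\Gamma$, and the values $g_j(u^\circ)$ are not all equal;
\item $\Gamma$ has a smooth real point~$u^*$ with $g_1(u^*)=g_2(u^*)=g_3(u^*)$.
\end{enumerate}
Let $B\subset\PP^3$ be the cone over~$\Gamma$, and let $S$ be the component of the linear section that dominates~$B$. Its real points are dense by~(ii). By~(i) we have $\ell\subset B$, but there is no solution over the points of~$\ell$ with $u\ne0$. So the divisor~$E$ of~$S$ dominates~$\ell$, and Proposition~\ref{pSurfaces} gives $\deg S=4s+2$. The span of~$S$ has $k=1$, and $c=4,1,0$ for $s=1,2,3$. By~\eqref{eqDim} its dimension is $6,9,10$, respectively.

Apart from one point in~$\GG$, the set $S\cap\{h=0\}$ maps to $\Gamma\setminus\{u^\circ\}$ with finite fibers, and $|z|^2=t^2|u|^2$ on it. By~(i) and~(ii), neither $t$ nor~$|u|^2$ vanishes identically on~$\Gamma$. This proves~(A). For~(B) take $u=u^*$, $e_0=i|u^*|$ and $f=0$. At this point $\partial h/\partial e_0\ne0$. Also $|f+v|^2=g_1(u^*)\ne0$, because $u^*$ is not parallel to all the~$n_j$.

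By Lemma~\ref{lLevel}, it remains to realize (i) and~(ii) for each~$s$.

\emph{$s=1$.} Take the standard basis and $b=(2,2,1)$. Then $u^\circ=(1,1,1)$, and we can take $\Gamma=\{u_1=u_2\}$ and $u^*=(1,1,0)$.

\emph{$s=2$.} Take $n_1=(1,2,2)$, $n_2=(4,2,2)$, $n_3=(3,0,6)$ and $b=(1,\frac14,\frac19)$. Then
\begin{gather*}
 g_2-g_1=6(u_2u_3-u_1^2),\qquad g_3-g_1=4(u_1u_2+2u_2u_3-u_1^2-u_3^2),\\
 \Delta=12u_3\,(2u_1^2+u_1u_2+u_2^2-u_1u_3-2u_2u_3).
\end{gather*}
The second factor defines a smooth conic~$\Gamma$. It contains $u^\circ=(0,2,1)$, where the $g_j$ take the values $9,21,21$. Take $u^*=(\tau,\tau^2,1)$, where $\tau$ is the real root of $\tau^3+\tau^2=1$.

\emph{$s=3$.} Take the standard basis. Up to sign,
\[
 \Delta=\sum_{j\bmod3}b_j\,(u_{j+1}-u_{j+2})(u_{j+1}^2+u_{j+2}^2).
\]
This net of cubics has finitely many base points, and its $j$-th generator is singular only at the $j$-th coordinate point. By Bertini's theorem its general member is smooth. Choose a general real~$u^*$ and put $b_j=|u^*\times n_j|^{-2}$. Then $b$ is general, and $\Gamma=\{\Delta=0\}$ satisfies (i) and~(ii).
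\end{proof}

In the second family the platform points lie on a twisted cubic, and the base is an affine image of the platform. For $\nu=1$ below, the two are mirror images; such mechanisms are studied in~\cite{Naw13}.

\begin{proposition}\label{pAffine}
The conclusion of Proposition~\ref{pLines} holds for the pairs $(14,9)$ and $(20,8)$.
\end{proposition}

\begin{proof}
Let $(\nu,\kappa,b)$ be either $(1,\frac1{10},0)$ or $(4,\frac1{20},1)$. For $\tau=\pm1,\pm2,\pm3$ take the leg
\begin{gather*}
 P=(p_1,p_2,p_3)=\Bigl(\frac1{1+\tau^2},\ \frac\tau{1+\tau^2},\ \kappa\tau\Bigr),\qquad Q=(p_1,-p_2,\nu p_3),\\
 \lambda=|P+Q|^2-4p_1^2+4bp_1 .
\end{gather*}
The coefficients of a leg-equation include, up to nonzero constants, the entries of $(1,P)\otimes(1,Q)$. Here these are all monomials of degree at most~$2$ in~$P$. Six points on a twisted cubic impose independent conditions on quadrics, so the leg-equations are independent.

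The six points satisfy
\[
 p_1^2+p_2^2=p_1,\quad p_1p_3=\kappa p_2,\quad p_2p_3=\kappa(1-p_1),\quad p_1^2-\nu p_3^2=\tfrac45p_1-\tfrac4{25}.
\]
Over the plane $e_0=0$, the points of~$Y$ have $z'=tu$ and $z''\cdot u=0$. There~\eqref{eqV} gives $|v|^2=h|P+Q|^2-4(u\cdot P)(u\cdot Q)$. With the relations above, the leg-equations become
\[
 l=r-4\beta_0+4p_1(z_1''-\beta_1)+4p_2(z_2'-\beta_2)+2p_3\bigl((\nu+1)z_3''-(\nu-1)z_3'\bigr),
\]
where
\begin{gather*}
 \beta_0=\tfrac4{25}u_3^2+\kappa(\nu-1)u_2u_3,\qquad \beta_1=bh-u_2^2-\tfrac45u_3^2-\kappa(\nu-1)u_2u_3,\\
 \beta_2=\kappa(\nu+1)u_1u_3 .
\end{gather*}
So over this plane the differences of the leg-equations are equivalent to
\begin{equation}\label{eqThree}
 z_1''=\beta_1,\qquad z_2'=\beta_2,\qquad(\nu+1)z_3''=(\nu-1)z_3' .
\end{equation}
For $u_2\ne0$ the unique solution has
\[
 t=\kappa(\nu+1)\frac{u_1u_3}{u_2},\qquad z_3''=\kappa(\nu-1)\frac{u_1u_3^2}{u_2},\qquad z_2''=-\frac{u_1\beta_1}{u_2}-\kappa(\nu-1)\frac{u_1u_3^3}{u_2^2}.
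\]
This parametrizes a surface~$S$ with dense real points. An affine dependency among the six points~$P$ gives a combination of the leg-equations that is a nonzero quadric in~$e$ and is divisible by~$e_0$. Hence $S$ is a component of the section of~$Y$ by the differences.

For $\nu=1$, the coordinates multiplied by~$u_2$ span all cubic monomials except $u_1^3$ and~$u_3^3$. So $S$ is a del Pezzo surface of degree~$7$ in~$\PP^7$. Its span has $k=2$, so $S\cap\GG$ lies on a real line.

For $\nu=4$, the coordinate $z_2''$ adds one dimension, so $S$ spans a~$\PP^8$. We look for the other solutions of~\eqref{eqThree} on the fivefold over $e_0=0$. Outside~$\GG$, the condition $u_2=0$ forces $u_1u_3=0$. There is no solution over $u=(1,0,0)$, because $z_1''=0$ and $\beta_1=1$ there. Over $u=(0,0,1)$ the solutions form a line. On~$\GG$ they lie on the real line $z_2'=z_3'=z_1''=z_3''=0$. Every component of the section~\eqref{eqThree} has dimension at least~$2$, so $S$ is the only one. The three equations are independent on a general fiber, so $S$ has multiplicity one. By Proposition~\ref{pY}, $\deg S=10$.

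We check~(A) in both cases. The form $|z|^2$ does not vanish identically on a real line. Outside~$\GG$, the set $S\cap\{h=0\}$ is a graph over the part of the conic $|u|^2=0$ where $u_2\ne0$. There $|z|^2=|z''|^2$. This is not identically zero, because $z_2''$ has a pole at $u_2=0$ of higher order than $z_1''$ and~$z_3''$.

For~(B) take $u=(1,i,0)$. Then $z'=0$ and $z''=(1,i,0)$, so we may take $f_0=0$ and $w=(0,0,i)$. We get $|f+v|^2=|f|^2-4\beta_0=-1$. Now Lemma~\ref{lLevel} applies.
\end{proof}

For the four smallest degrees we use motions with a fixed axis direction. Motions of this kind with spherical paths go back to Borel~\cite{Bor08} and Bricard~\cite{Bri06}.

\begin{proposition}\label{pAxis}
The conclusion of Proposition~\ref{pLines} holds for the pairs $(2,14)$, $(4,13)$, $(6,12)$ and $(8,11)$.
\end{proposition}

\begin{proof}
Write $\RR^3=\CC\times\RR$ and fix $m,\kappa\in\RR$. For $|p|=1$ and $\tau\in\RR$ consider the leg
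\[
 P=(p,\ \tau+\kappa\re p),\qquad Q=(mp,\ \tau),\qquad\lambda=2+\kappa^2(\re p)^2 .
\]
Let $\sigma$ be multiplication of the first coordinate by~$\zeta$, where $|\zeta|=1$, followed by the translation by $(w,\eta)$. With $R=|\zeta-m|^2$ we have
\[
 |\sigma(P)-Q|^2-\lambda=R+|w|^2+\eta^2-2+2\re\bigl(\bar p\,((\bar\zeta-m)w+\kappa\eta)\bigr).
\]
So all these legs keep their lengths along the curve
\[
 w=-\frac{\kappa\eta}{\zeta^{-1}-m},\qquad \bar w=-\frac{\kappa\eta}{\zeta-m},\qquad\eta^2=\frac{R\,(2-R)}{R+\kappa^2},\qquad R=(\zeta-m)(\zeta^{-1}-m).
\]
On it the coordinates of~$\PP^{16}$ span the same space as $1,\zeta,\zeta^{-1},\eta,w,\bar w$. This is because $\bar\zeta w=mw-\kappa\eta$ and $|w|^2+\eta^2=2-R$.

For $(m,\kappa)=(0,0)$ let $D$ be the conic $\eta=1$. For $(m,\kappa)=(2,0)$, $(1,1)$, $(2,1)$ let $D$ be the whole curve. It is an irreducible double cover of the $\zeta$-line with infinitely many real points, and the six functions span a space of dimension $4,5,6$, respectively.

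We compute the degree by counting poles. The branch points $\zeta=0,\infty$ contribute~$2$ each. If $\kappa=1$, the two branch points with $R=-1$ contribute~$1$ each. For $(2,1)$, so do the two branch points with $R=0$. For $(1,1)$, the functions $w$ and~$\bar w$ are regular over $\zeta=1$. So the degrees are $4,6,8$.

Now take six general legs of the family. The functions $1$, $p$, $\bar p$, $\tau$, $\tau p$, $\tau\bar p$ lie in the span of the coefficients of the leg-equation, so the six equations are independent.

At a general real point of~$D$, the differential of a leg-equation is the Pl\"ucker vector of the leg. The directions $\sigma(P)-Q=((\zeta-m)p+w,\ \eta+\kappa\re p)$ span~$\RR^3$, because $\eta(1+\kappa^2/R)\ne0$. Changing~$\tau$ translates a leg vertically, which yields two further Pl\"ucker vectors with direction zero. So the six equations have rank at least~$5$ at this point, and $D$ is a component of their solution set.
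\end{proof}

\begin{theorem}\label{tSharp}
For $\gamma=14,13,\dots,6$, the largest degree of a configuration curve whose span has codimension~$\gamma$ is $2,4,6,8,12,14,20,20,28$, respectively. Each value is attained by a real hexapod with linearly independent leg-equations, on a curve with infinitely many real points.
\end{theorem}

\begin{proof}
These numbers are the maxima of the columns of Table~\ref{tMain}, so they are upper bounds by Theorem~\ref{tClass}. They are attained by Propositions~\ref{pLines}, \ref{pAffine} and~\ref{pAxis}.
\end{proof}

\section{The whole configuration scheme}\label{sTotal}

So far we have treated one irreducible curve at a time. To bound all components together, we combine Cayley-Bacharach duality~\cite{DGO85} with the idea of restricting a free resolution to a small linear space~\cite{EGHP05}. Both steps rely on Proposition~\ref{pBetti} in the Appendix.

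\begin{lemma}\label{lQuadrics}
If $\PP^4\subset\PP^{16}$ meets~$X$ in a finite scheme~$\Gamma$, then $\Gamma$ imposes independent conditions on quadrics.
\end{lemma}

\begin{proof}
Let $\cdots\to\mathcal F_2\to\mathcal F_1\to I_X$ be the sheafified minimal free resolution. Its restriction to~$\PP^4$ is a complex that maps onto $I_{\Gamma/\PP^4}$ and is exact outside a finite set. By \cite[Proposition~B.1.2]{Laz04}, we have $H^1(I_{\Gamma/\PP^4}(2))=0$ provided that $H^i(\PP^4,\mathcal F_i(2))=0$ for all $i\ge1$. Only $i=4$ needs checking. By Proposition~\ref{pBetti}, $\mathcal F_4(2)$ is a sum of line bundles of degree at least~$-4$, and these have no~$H^4$.
\end{proof}

\begin{theorem}\label{tTotal}
Let $\Lambda\subset\PP^{16}$ be a linear space of codimension at least~$6$ such that the scheme $\Lambda\cap X$ has dimension one. Then $\deg(\Lambda\cap X)\le28$.
\end{theorem}

\begin{proof}
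Let $n$ be this degree. A general hyperplane $\Lambda_1\subset\Lambda$ meets~$X$ in a finite scheme of length~$n$. Six general linear forms vanishing on~$\Lambda_1$ cut~$X$ in a finite scheme $\Gamma\subset\PP^{10}$ of length~$40$. By Proposition~\ref{pBetti}, the scheme $\Gamma$ is nondegenerate, and its homogeneous coordinate ring~$R_\Gamma$ has canonical module $R_\Gamma(3)$.

Choose an affine chart containing~$\Gamma$, and let $\sA=H^0(\sO_\Gamma)$. A generator of the canonical module is a linear form $\tau\colon\sA\to\CC$ with two properties. It vanishes on polynomials of degree at most~$3$, and the pairing $(a,b)\mapsto\tau(ab)$ is nondegenerate.

Since $\dim\Lambda_1\le9$, some nonzero linear form~$l$ on~$\PP^{10}$ vanishes on~$\Lambda_1$. The algebra $\sA'=\sA/\mathrm{ann}(l)$ is nonzero and has dimension $\dim l\sA\le40-n$. It defines a subscheme $\Gamma'\subset\Gamma$. The form $\tau'(a)=\tau(la)$ gives a nondegenerate pairing on~$\sA'$, and it vanishes on polynomials of degree at most~$2$. So $\Gamma'$ does not impose independent conditions on quadrics, and the polynomials of degree at most~$1$ span an isotropic subspace of~$\sA'$.

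If $n\ge29$, then $\dim\sA'\le11$, so this subspace has dimension at most~$5$. Then $\Gamma'$ lies in some $\PP^4\subset\PP^{10}$, contradicting Lemma~\ref{lQuadrics}.
\end{proof}

\begin{remark}
Suppose that the leg-equations of a hexapod cut~$X$ in a curve. If they are dependent, they span a space of dimension~$5$, and the curve has degree~$40$. Otherwise the degree is at most~$28$. In particular, the curves of degree $40$ and~$38$ that are mentioned in~\cite{GNS17} for planar and for equiform hexapods require dependent leg-equations.
\end{remark}

\appendix
\section{Syzygies of \texorpdfstring{$X$}{X}}

We use two known results. Put $U=V^*$.

The first is the Kempf-Weyman theorem \cite[Theorem~5.1.2]{Wey03}. Let $0\to\xi\to W\otimes\sO\to\eta\to0$ be an exact sequence of vector bundles on~$\PP^3$, and suppose that $\Sym\eta$ has no higher cohomology. Then the minimal free resolution of $H^0(\Sym\eta)$ over $A=\Sym W$ has terms
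\[
 F_i=\bigoplus_{j\ge0}H^j(\wed^{i+j}\xi)\otimes A(-i-j).
\]

The second describes the homology~$\sH_{p,q}$ of the Koszul complex
\[
 \wed^{p+1}S^2U\otimes S^{q-2}U\to\wed^pS^2U\otimes S^qU\to\wed^{p-1}S^2U\otimes S^{q+2}U .
\]
By \cite{JPW81,RR00}, $\sH_{p,q}$ is the direct sum of the Schur modules $S_\alpha U$, where $\alpha$ runs over the self-conjugate partitions of $2p+q$ with Durfee square of side~$q$. In particular,
\begin{equation}\label{eqJPW}
 \sH_{p,q}=0\quad\text{if }2p+q<q^2,\qquad\text{and}\qquad\sH_{2,2}=S_{(3,2,1)}U\text{ is irreducible}.
\end{equation}

The Gorenstein property in the next statement was observed in~\cite{BGS20} for a weighted model of~$X$.

\begin{proposition}\label{pBetti}
The homogeneous coordinate ring~$R_X$ of $X\subset\PP^{16}$ is Gorenstein with canonical module $R_X(-3)$. The fourth term of its minimal free resolution is generated in degrees at most~$6$.
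\end{proposition}

\begin{proof}
Take $W=S^2U\oplus\wed^2U$ and $\eta=\sO(2)\oplus\Omega(2)$. Then $\xi=M\oplus T(-2)$, where $M$ is the kernel of $S^2U\otimes\sO\to\sO(2)$. By Bott's theorem, $\sO(2a)\otimes S^b(\Omega(2))$ has no higher cohomology for $a,b\ge0$, and its sections form the irreducible module $S_{(2a+b,b)}U$. So the domain $H^0(\Sym\eta)$ is generated in degree one, and it is the coordinate ring~$R_Y$.

The bundle $\xi$ has rank~$12$ and determinant $\sO(-4)$. By Serre duality, $H^j(\wed^n\xi)$ is dual to $H^{3-j}(\wed^{12-n}\xi)$. Hence the resolution of~$R_Y$ ends with $F_9=A(-12)$. As $Y$ has codimension~$9$, the ring $R_Y$ is Gorenstein with canonical module $R_Y(-4)$. Also $H^0(\wed^n\xi)=0$ for $n>0$, since $Y$ is nondegenerate. Dually, $H^3(\wed^n\xi)=0$ for $n<12$. So $F_i$ is generated in degrees at most $i+2$ for $i<9$.

The section of the cone over~$Y$ by the quadric~$F$ is arithmetically Cohen-Macaulay and generically reduced. By Proposition~\ref{pY} we get $R_X=R_Y[r]/(F)$. This ring is Gorenstein with canonical module $R_X(-3)$, and it has a free resolution with terms $F_i\oplus F_{i-1}(-2)$. So it remains to show that $F_3$ is generated in degree~$4$, that is, $H^2(\wed^5\xi)=0$. We have
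\[
 \wed^5\xi=\wed^5M\ \oplus\ \bigl(\wed^4M\otimes T(-2)\bigr)\ \oplus\ \bigl(\wed^3M\otimes\Omega\bigr)\ \oplus\ (\wed^2M)(-2).
\]
The sequences $0\to\wed^{p+1}M\to\wed^{p+1}S^2U\otimes\sO\to(\wed^pM)(2)\to0$ give
\[
 H^j\bigl((\wed^{p+j}M)(q-2j)\bigr)\cong\sH_{p,q}
\]
for $j=1,2$, and also for $j=3$ if $q\ge3$.

For the first and the last summand, $H^2$ is therefore $\sH_{3,4}$ and $\sH_{0,2}$. For the second, the Euler sequence places $H^2$ between $V\otimes\sH_{2,3}$ and~$\sH_{1,4}$. All these groups vanish by~\eqref{eqJPW}. For the third summand, the Euler sequence gives an exact sequence
\[
 U\otimes\sH_{2,1}\to\sH_{2,2}\to H^2(\wed^3M\otimes\Omega)\to U\otimes\sH_{1,3}=0,
\]
whose first map is multiplication. Since $\sH_{2,2}$ is irreducible, it suffices to show that this map is nonzero.

Let $x,y,t$ be part of a basis of~$U$. The element
\[
 (xy\wedge xt)\otimes x-(x^2\wedge xt)\otimes y+(x^2\wedge xy)\otimes t
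\]
is a Koszul cycle. Its product with~$y$ contains the term $(xy\wedge xt)\otimes xy$. This term does not occur in the boundary of any wedge of three distinct monomials. So the product is not a boundary.
\end{proof}

\end{document}
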